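\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{thma}{Main Result}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\foc}{\mathfrak{foc}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Alt}{Alt}\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Fusion systems without a computer]{Fusion systems on $p$-groups of order $p^4$ and $p^5$ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parker and Semeraro used a computer to list the saturated fusion systems $\F$ with $O_p(\F)=1$ and $O^p(\F)=\F$ on groups of nine small orders. We give a short proof by hand of six of their nine cases, namely the orders $p^4$ and $p^5$ for $p\in\{3,5,7\}$. The proof produces all $138$ systems and shows that they are saturated and pairwise non-isomorphic. We do not reprove the cases $3^6$, $3^7$ and $5^6$.
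\end{abstract}
\maketitle

\section{Introduction}

Our aim is to replace the machine calculation behind the Main Result of Parker and Semeraro \cite{PS} by an argument that can be read. Call a saturated fusion system $\F$ \emph{admissible} if $O_p(\F)=1$ and $O^p(\F)=\F$. Their result lists the admissible systems on groups of orders $3^4$, $3^5$, $3^6$, $3^7$, $5^4$, $5^5$, $5^6$, $7^4$ and $7^5$.

We reach this aim only in part. \textbf{The orders $3^6$, $3^7$ and $5^6$ are not treated, so this is not a proof of the whole of their theorem.} For the other six orders we prove the classification in full.

\begin{thma}
Let $p\in\{3,5,7\}$ and $n\in\{4,5\}$. Up to isomorphism, the admissible fusion systems on groups of order $p^n$ are exactly those in Appendix~\ref{app}. There are $15$, $30$ and $8$ of them for the orders $3^4$, $5^4$ and $7^4$, and $16$, $58$ and $11$ for the orders $3^5$, $5^5$ and $7^5$.
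\end{thma}

The proof in \cite{PS} runs through a library of $p$-groups, enumerates candidate automorphism groups and tests each resulting system for saturation. Gautam \cite{Ga} has since made the search for essential subgroups more efficient. Much of the range considered here is also covered by longer theoretical classifications: groups of rank two \cite{DRV}, sectional rank three for $p\ge5$ \cite{Gr2}, maximal class \cite{Gr1,GP}, reduced systems on groups with an abelian maximal subgroup \cite{Ol,COS,OR}, and simple systems on groups of order $p^4$ \cite{MM}. We use none of these classifications, no result of \cite{PS} and no library of groups. Beyond textbook material, our inputs are a saturation criterion of Broto, Levi and Oliver, a lemma on transvections, and known facts about linear groups of dimension at most four. They are stated in Section~\ref{s:back}.

In Section~\ref{s:ess} we show that no essential subgroup properly contains another. Consequently, each essential subgroup other than an abelian maximal subgroup supplies an automorphism of $S$ with prescribed eigenvalues. Comparing eigenvalues across commutators leaves just one admissible system on a group with no abelian maximal subgroup. That system, and the use of eigenvalues to find it, are due to Grazian \cite{Gr1}. Our argument also covers $p=3$, for which \cite[Corollary 5.3]{PS} relies on the computer.

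In Section~\ref{s:search} we describe the remaining systems by a linear group and a labelled subset of $\mathbb F_p$. The method is that of Oliver \cite{Ol} and Craven, Oliver and Semeraro \cite{COS}. The eigenvalue map, the subgroups $V_i$ and $E_i$, and the way saturation is proved all come from those papers. We give complete proofs, in a form that does not require $\F$ to be reduced. The enumeration is in Section~\ref{s:count}, and Section~\ref{s:end} comments on the three orders left over. We do not discuss which systems are exotic.

\section{Background}\label{s:back}

Throughout, $p\in\{3,5,7\}$, $\rho$ generates $\mathbb F_p^\times$, and $\F$ is a saturated fusion system on $S$. Our terminology is that of \cite{AKO}. For an essential subgroup $P$, put
\[U_P=\Aut_S(P),\qquad L_P=O^{p'}(\Aut_\F(P)).\]
Recall that $P$ is centric and fully normalized, that $U_P$ is a Sylow $p$-subgroup of $\Aut_\F(P)$, and that $O_p(\Aut_\F(P))=\Inn(P)<U_P$. Elements of $N_{\Aut_\F(P)}(U_P)$ extend in $\F$ to $N_S(P)$. A group of automorphisms which centralizes every factor of a normal series of $P$ is a $p$-group. Hence $P$ has no characteristic series with all factors of order $p$. Also $\Out_\F(P)$ is faithful on $P/\Phi(P)$, and $L_P/\Inn(P)$ is faithful on the sum of its composition factors there.

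\begin{Thm}[{\cite[I.3.5, I.4.5, I.7.5]{AKO}}]\label{alp}
Let $P$ range over $S$ and the essential subgroups. The groups $\Aut_\F(P)$ generate $\F$, and the groups $[P,\Aut_\F(P)]$ generate $\foc(\F)$. A subgroup is normal in $\F$ if and only if it lies in every $P$ and is invariant under every $\Aut_\F(P)$. Finally, $O^p(\F)=\F$ if and only if $\foc(\F)=S$.
\end{Thm}

\begin{Thm}[{\cite[Proposition 5.1]{BLO}}]\label{blo}
Let $S$ be a Sylow $p$-subgroup of a finite group $\Gamma$. Let $Q_1,\dots,Q_k\le S$, with none $\Gamma$-conjugate into another. Let $\Out_\Gamma(Q_i)\le\Delta_i\le\Out(Q_i)$, and let $\F$ be generated by $\F_S(\Gamma)$ and the preimages of the $\Delta_i$ in $\Aut(Q_i)$. Suppose that, for each $i$,
\begin{enumerate}
\item $\Out_\Gamma(Q_i)$ is strongly $p$-embedded in $\Delta_i$;
\item $Q_i$ is $p$-centric in $\Gamma$, and no proper subgroup of $Q_i$ is $\F$-centric or is an essential $p$-subgroup of $\Gamma$.
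\end{enumerate}
Then $\F$ is saturated.
\end{Thm}

\begin{Lem}[{\cite[Lemma 1.11]{Ol}}]\label{transv}
Let $P$ be an abelian $p$-group. Suppose that $G\le\Aut(P)$ has a non-normal Sylow $p$-subgroup $U$ of order $p$ with $|[P,U]|=p$, and put $L=O^{p'}(G)$. Then $P=[P,L]\times C_P(L)$, and $L\cong\SL_2(p)$ acts naturally on $[P,L]\cong C_p^2$.
\end{Lem}

The next statement is read from the lists of maximal subgroups of $\SL_2$, $\SL_3$, $\SL_4$ and $\Sp_4$ in \cite[Chapter 8]{BHR}. We write $R=4\circ2^{1+4}\le\GL_4(5)$, so that $N_{\GL_4(5)}(R)/R\cong\Sym(6)$.

\begin{Thm}\label{lin}
Let $1\ne L=O^{p'}(L)$ be an irreducible subgroup of $\GL_d(p)$.
\begin{enumerate}
\item If $d=2$, then $L=\SL_2(p)$.
\item If $d=3$, then $L$ is $\SL_3(p)$ or $\Omega_3(p)\cong\PSL_2(p)$, or $p=3$ and $L=13{:}3$.
\item If $d=4$ and $|L|_p=p$, then up to conjugacy one of the following holds:
\begin{enumerate}
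\item $L\le\SL_2(p^2)$ or $L\le\Omega_4^\pm(p)$;
\item $p=3$ and $L\le\Sp_4(3)$;
\item $p=5$, and $L$ is $\SL_2(5)$ or $2.\Alt(6)$ or normalizes $R$;
\item $p=7$, and $L$ is $\SL_2(7)$ or $2.\Alt(7)$.
\end{enumerate}
\end{enumerate}
\end{Thm}

Write $M_i$, $1\le i\le p$, for the irreducible $\mathbb F_p\SL_2(p)$-module of dimension $i$. Parts (1) and (2) below are standard consequences of the theory in \cite{Al}, and (3) is read from \cite{JLPW}.

\begin{Lem}\label{mod}
\begin{enumerate}
\item For $p\ge5$, $\operatorname{Ext}^1(M_i,M_j)=0$ unless $i+j=p\pm1$. It has dimension one if $i+j=p-1$.
\item If a group has a Sylow $p$-subgroup $U$ of order $p$, then on an indecomposable module of dimension less than $p$ all Jordan blocks of $U$ have the same size.
\item Up to conjugacy, $\GL_4(5)$ has one irreducible subgroup $2.\Alt(6)$ and no irreducible $\Alt(6)$, and $\GL_4(7)$ has one irreducible subgroup $2.\Alt(7)$. Each of these two groups contains $\SL_2(p)$ acting as $M_4$, and its module is stable under $\Sym(6)$ or $\Sym(7)$ respectively.
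\end{enumerate}
\end{Lem}

An automorphism has \emph{weight} $\lambda\in\mathbb F_p^\times$ on an invariant section of order $p$ if it acts there as the $\lambda$th power map. If commutation induces a non-trivial pairing from two such sections to a third, then the third weight is the product of the first two.

\section{Essential subgroups and their weights}\label{s:ess}

From now on $|S|\in\{p^4,p^5\}$ and $Z=Z(S)$. An essential subgroup is \emph{small} if it is not an abelian maximal subgroup of $S$.

\begin{Lem}\label{ess}
Let $P$ be essential.
\begin{enumerate}
\item $|N_S(P):P|=p$.
\item If $P$ is abelian and small, then Lemma~\ref{transv} applies to $P$ and $\Aut_\F(P)$. If $P$ is non-abelian, then $|P:Z(P)|=p^2$, $|P'|=p$, and $L_P/\Inn(P)\cong\SL_2(p)$ acts naturally on $P/Z(P)$ and trivially on $P'$ and $Z(P)/P'$.
\item No essential subgroup properly contains $P$, and every element of $N_{\Aut_\F(P)}(U_P)$ extends to an element of $\Aut_\F(S)$.
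\end{enumerate}
\end{Lem}

\begin{proof}
(1) Otherwise $|P|\le p^3$ and $p^2$ divides $|\GL(P/\Phi(P))|$. Then $P\cong C_p^3$ and $|U_P|=p^2$. But Theorem~\ref{lin}(1),(2), applied to the composition factors of $P$, gives $|U_P|\in\{p,p^3\}$.

(2) If $P$ is abelian and small, then $N=N_S(P)$ is proper in $S$. For $y\in N_S(N)\setminus N$, the group $P^y$ is a second abelian maximal subgroup of $N$. So $P\cap P^y\le Z(N)$, and $|[P,U_P]|=p$.

Let $P$ be non-abelian. A group of order $p^4$ and maximal class has a characteristic series with factors of order $p$. Hence $|P:Z(P)|=p^2$ and $|P'|=p$. The groups $P'$ and $Z(P)/P'$ have order at most $p$, so $L_P$ centralizes them. Therefore $L_P/\Inn(P)$ is faithful on $P/Z(P)$, and it is $\SL_2(p)$ by Theorem~\ref{lin}(1).

(3) Suppose that $P<Q$ with $Q$ essential. As $P$ is centric, $Q$ is non-abelian and $Z(Q)<P<Q$. By (2), some $L_Q$-conjugate of $P$ is normalized by $N_S(Q)$, which has order $p^2|P|$. This contradicts (1), because $P$ is fully normalized. It follows that no essential subgroup contains an $\Aut_\F(S)$-image of $N_S(P)$. By Theorem~\ref{alp}, every morphism defined on $N_S(P)$ is then a restriction of an element of $\Aut_\F(S)$.
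\end{proof}

Suppose that $P$ is small, or is any essential subgroup to which Lemma~\ref{transv} applies. Some element of $N_{L_P}(U_P)$ has weight $\rho^{-1}$ on the line of the natural module fixed by $U_P$, and weight $\rho$ on the quotient. Extend it to $S$, and let $\tau_P\in\Aut_\F(S)$ be the $p'$-part of the extension. Then $\tau_P$ has the same weights, and $\tau_P|_P\in L_P$.

\begin{Lem}\label{foc}
The group $\foc(\F)$ is generated by $[S,\Aut_\F(S)]$ and the groups $[A,L_A]$ for the essential abelian maximal subgroups $A$.
\end{Lem}

\begin{proof}
By the Frattini argument and Lemma~\ref{ess}(3), $\Aut_\F(P)$ is generated by $L_P$ and restrictions of elements of $\Aut_\F(S)$. If $P$ is small, the central involution of $\SL_2(p)$ splits $P/P'$ into a natural module and a subgroup centralized by $L_P$. Hence $[P,L_P]\le[P,\tau_P]P'\le[S,\Aut_\F(S)]$. Now apply Theorem~\ref{alp}.
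\end{proof}

\begin{Prop}\label{noab}
There is exactly one admissible system on a group $S$ with no abelian maximal subgroup. For this system $|S|=7^5$ and $\Out_\F(S)\cong C_6$. The essential subgroups form one $S$-class, have order $7^2$, and have automizer $\SL_2(7)$.
\end{Prop}

\begin{proof}
Let $\F$ be such a system. Then $|S|=p^5$ and $|Z|\le p^2$. Lemma~\ref{foc} and coprime action give:
\begin{equation}\label{star}
\text{$\Aut_\F(S)$ centralizes no non-trivial invariant section of $S/S'$.}
\end{equation}
Let $Q$ be a non-abelian essential subgroup. Either $Z(Q)=Z$, or $|Z|=p$ and $Q$ is maximal, in which case $Q'=Z$. So $Z$ is characteristic in $Q$. Since $Z$ is not normal in $\F$, there is an abelian essential subgroup $P$. Put $\tau=\tau_P$.

\emph{Suppose that $|P|=p^3$.} Then $N=N_S(P)$ is maximal in $S$, and $Z(N)=N'\times C_P(L_P)$ has order $p^2$. The group $S$ acts non-trivially on $N/Z(N)\cong C_p^2$, so it fixes a unique line $B/Z(N)$. The group $B$ is abelian, normal and $\tau$-invariant, and $C_S(B)=B$ because $S$ has no abelian maximal subgroup.

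The weights of $\tau$ on $P/Z(N)$, $N'$ and $Z(N)/N'$ are $\rho$, $\rho^{-1}$ and $1$. The non-trivial pairings
\[P/Z(N)\times B/Z(N)\to N',\qquad S/N\times P/Z(N)\to B/Z(N)\]
give weight $\rho^{-2}$ on $B/Z(N)$ and weight $\rho^{-3}$ on $S/N$. As $\rho^{-5}\ne1$, the pairing $S/N\times B/Z(N)\to Z(N)/N'$ is trivial. Thus $[S,B]\le N'$, and $S/B$ embeds in $\Hom(B/N',N')$. By orders, $S/B\times B/N'\to N'$ is a perfect pairing of elementary abelian groups. In particular $Z=N'$, and $S/N\times Z(N)/N'\to N'$ is non-trivial. Hence $\rho^{-3}=\rho^{-1}$, and $p=3$.

Since $S/Z$ is non-abelian, $B=Z_2(S)$ and $S'/Z\cong\Lambda^2(S/B)$. So $|B:S'|=3$. Let an automorphism of $S$ have determinant $d=\pm1$ on $S/B$. It has weight $d$ on $S'/Z$. It also has determinant $d$ on $B/Z\cong\Hom(S/B,Z)$, since its weight on $Z$ squares to $1$. It therefore centralizes $B/S'$, contrary to \eqref{star}.

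\emph{Hence $|P|=p^2$.} Then $S$ has maximal class \cite[III.14.23]{Hu}. Let $\gamma_2,\gamma_3,\gamma_4$ be the terms of its lower central series, and put $\gamma_1=C_S(\gamma_2/\gamma_4)$. As $|S|=p^5$, we have $[\gamma_1,\gamma_3]=1$ \cite[III.14.6]{Hu}. The group $\gamma_2$ is abelian and $\gamma_1$ is not, so $[\gamma_1,\gamma_2]=\gamma_4$.

An automorphism with weights $r$ on $S/\gamma_1$ and $t$ on $\gamma_1/\gamma_2$ has weight $tr^{i-1}$ on $\gamma_i/\gamma_{i+1}$. Thus $t\cdot tr=tr^3$, that is, $t=r^2$. By \eqref{star}, $p\ne3$. Since $P$ is self-centralizing, $P\not\le\gamma_1$. So $\tau$ has $r=\rho$, and its weight on $Z$ is $\rho^5=\rho^{-1}$. This forces $p=7$.

Pass to the Lie ring of $S$ by the Lazard correspondence. It is the direct sum of five eigenspaces of $\tau$, each of order $7$, with the distinct weights $\rho,\dots,\rho^5$. After scaling, it has an eigenbasis $e_1,\dots,e_5$ whose non-zero brackets are
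\[[e_1,e_2]=e_3,\quad[e_1,e_3]=e_4,\quad[e_1,e_4]=e_5,\quad[e_2,e_3]=e_5.\]
So the pair $(S,\tau)$ is unique. Automorphisms with $r=1$ form a $7$-group, so $\Aut_\F(S)=\Inn(S)\langle\tau\rangle$.

For any essential $Q$, the element $\tau_Q$ is conjugate under $\Inn(S)$ to $\tau^{\pm1}$, and so has no non-trivial fixed point. Lemma~\ref{ess}(2) gives $|Q|=7^2$. A $\tau$-invariant $S$-conjugate of $Q$ contains $Z$ and is not in $\gamma_1$, so it is $\langle e_1,e_5\rangle$. Since $\tau$ has determinant $1$ on this group, its automizer is $\SL_2(7)$. This proves uniqueness.

Conversely, the displayed brackets define a graded Lie algebra, and hence a pair $(S,\tau)$. Theorem~\ref{blo} applies with $\Gamma=S\rtimes\langle\tau\rangle$, $Q_1=\langle e_1,e_5\rangle$ and $\Delta_1=\SL_2(7)$. The resulting system is admissible because $\tau$ is fixed-point-free, $\Delta_1$ is irreducible on $Q_1$, and $Q_1$ is not normal in $S$.
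\end{proof}

The following is a case of \cite[Theorem 2.1]{Ol}.

\begin{Lem}\label{centre}
If $O_p(\F)=1$, then $|S:Z|\ge p^3$.
\end{Lem}

\begin{proof}
There are essential subgroups, so $S$ is non-abelian. Suppose that $|S:Z|=p^2$. Then $|S'|=p$, and every essential $P$ is an abelian maximal subgroup. By Lemma~\ref{transv}, $Z=S'\times C_P(L_P)$. The group $H=C_{\Aut_\F(S)}(Z/S')$ contains $\tau_P$ and induces a $p'$-group on $Z$. So $Z=S'\times C_Z(H)$ and $C_Z(H)=C_Z(\tau_P)=C_P(L_P)$ for every $P$. By Lemma~\ref{ess}(3) and Theorem~\ref{alp}, the non-trivial group $C_Z(H)$ is normal in $\F$, a contradiction.
\end{proof}

\section{Parametrizing the saturated fusion systems}\label{s:search}

We may now assume that $S$ has an abelian maximal subgroup $A$ and that $|S:Z|\ge p^3$. Then $A$ is unique. Put
\[Z_0=Z\cap S',\qquad Z_2=A\cap Z_2(S),\qquad A_0=ZS',\qquad |A:Z|=p^{m-1}.\]

\begin{Lem}\label{types}
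Suppose that $O_p(\F)=1$. Then small essential subgroups exist, and $|Z_0|=|Z_2:Z|=p$. Each small essential subgroup is $Z\langle y\rangle$ (\emph{type $V$}) or $Z_2\langle y\rangle$ (\emph{type $E$}), for some $y\notin A$ of order $p$.
\end{Lem}

\begin{proof}
As $A$ is not normal in $\F$, there is a small essential subgroup $P$. Take $y\in P\setminus A$. The homomorphism $b\mapsto[b,y]$ maps $A$ onto $S'$ with kernel $Z$, and it maps $Z_2$ onto $Z_0$.

If $P$ is abelian, then $P=Z\langle y\rangle$ and $N_S(P)=Z_2\langle y\rangle$. So $|Z_2:Z|=p$. The group $[P,L_P]\cong C_p^2$ is not in $Z$, so we may choose $y$ in it.

If $P$ is non-abelian, then $Z(P)\le A$, and so $Z(P)=Z$. Hence $P\cap A\le Z_2$ and $|P\cap A:Z|=p$. Now $Z_2$ normalizes $P$ and centralizes $P/Z$, whereas $N_S(P)/P$ is faithful on $P/Z$. So $P\cap A=Z_2$. Let $W/P'$ be the natural summand of $P/P'$. The $p$th power map $W/P'\to P'$ is a homomorphism commuting with $\tau_P$. It is trivial, since the weights are $\rho^{\pm1}$ on the left and $1$ on the right. So we may choose $y$ in $W$.
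\end{proof}

We therefore assume that $|Z_0|=p$ and $S=A\rtimes U$, where $U=\langle x\rangle\le\Aut(A)$ has order $p$. Then $A/Z$ is a uniserial $U$-module, $|A:A_0|=p$, $Z_2\le A_0$, and
\[(m,|Z|)\in\{(3,p),\ (4,p),\ (3,p^2)\}.\]
For $\alpha\in\Aut(S)$, let $\mu(\alpha)=(r,t,s)$ record its weights on $S/A$, $A/A_0$ and $Z/Z_0$, with $s=1$ if $Z=Z_0$. Let $\Delta$ be the group of all such triples of scalars. The weights of $\alpha$ on $Z_2/Z$ and $Z_0$ are $tr^{m-2}$ and $tr^{m-1}$, and $\ker\mu$ is a $p$-group. If $P$ is a small essential subgroup of type $X$, it follows that $\mu(\tau_P)=\delta_X$, where
\[\delta_V=(\rho,\rho^{-m},1),\qquad\delta_E=(\rho,\rho^{1-m},1).\]

Let $\nu(b)=(xb)^p$ be the norm homomorphism $A\to Z$. Fix $a\in A\setminus A_0$, in $\ker\nu$ if possible. For $i\in\mathbb F_p$ put
\[V_i=Z\langle xa^i\rangle,\qquad E_i=Z_2\langle xa^i\rangle.\]
We call $i$ the \emph{position} of these subgroups and of their $S$-conjugates. It records their image in $S/A_0$. The $A$-conjugates of $y\notin A$ fill the coset $yS'$, so every subgroup of type $V$ or $E$ is $S$-conjugate to exactly one $V_i$ or $E_i$.

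The group $N=N_{\Aut(A)}(U)$ acts on $S$, and an element with weights $(r,t,s)$ sends position $i$ to $ti/r$. The automorphisms $x\mapsto xb$ with $b\in\ker\nu$, acting trivially on $A$, form a $p$-group $B$. It translates the positions and is transitive on the complements to $A$. Hence $\Aut(S)=BN$.

\begin{Def}
Let $G\le\Aut(A)$ have $U$ as a Sylow $p$-subgroup, and put $D=\mu(N_G(U))$. A \emph{pattern} for $G$ is a non-empty set $\Pi$ of subgroups $V_i$ and $E_i$, at most one in each position, such that whenever $X_i\in\Pi$:
\begin{enumerate}
\item[(P1)] $X_{ti/r}\in\Pi$ for all $(r,t,s)\in D$;
\item[(P2)] $\delta_X\in D$;
\item[(P3)] if $i\ne0$, then $t=r$ for $\delta_X$, and $\ker\nu\not\le A_0$.
\end{enumerate}
Two patterns are \emph{equivalent} if they differ by a map $i\mapsto\lambda i+c$ with $\lambda\ne0$. Here $c\ne0$ is allowed only if $t=r$ throughout $D$ and $\ker\nu\not\le A_0$.
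\end{Def}

\begin{Prop}\label{param}
Let $\Pi$ be a pattern for $G$, and put $\Gamma=A\rtimes G$.
\begin{enumerate}
\item There is a unique saturated system $\F=\F(G,\Pi)$ on $S$ with $\Aut_\F(A)=G$ and $\Aut_\F(S)=\Aut_\Gamma(S)$ whose small essential subgroups are the $S$-conjugates of the members of $\Pi$.
\item Every saturated system on $S$ with $O_p(\F)=1$ is isomorphic to some $\F(G,\Pi)$.
\item Up to isomorphism, these systems correspond bijectively to the choices of $G$ up to $N$-conjugacy together with $\Pi$ up to equivalence.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $H$ be the subgroup of $\Aut_\Gamma(S)$ on which $s=1$, and let $P\in\Pi$ have type $X$. By (P2) and (P3), $N_H(P)$ contains a $p'$-element $\tau$ with $\mu(\tau)=\delta_X$. We first construct the only possible group $L_P$.

Put $J=P\cap S'$, so that $P\cap A=ZJ$. The group $N_H(P)$ acts on $P/J\le S/S'$ as a $p'$-group. It centralizes the subgroup $ZJ/J$ of index $p$, and $\tau$ acts non-trivially on the quotient. By coprime action, the group
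\[W=[P,N_H(P)]J=[P,\tau]J\]
satisfies $P=WZ$ and $W\cap Z=Z_0$. It does not depend on the choice of $\tau$.

For type $V$, put $C=C_Z(H)$. As $\tau$ is non-trivial on $Z_0$, we have $Z=Z_0\times C$ and $C=C_Z(\tau)$. So $P=W\times C$. Also $P=Z\times\langle xa^i\rangle$, with $xa^i$ of order $p$ by (P3). Hence $W\cong P/C\cong C_p^2$. Let $L=\SL(W)$, acting trivially on $C$.

For type $E$, the group $W$ is non-abelian of order $p^3$. It has exponent $p$ by the weight argument in Lemma~\ref{types}. Let $L$ be the group of automorphisms of $P$ that normalize $W$ and centralize $Z$. Then $L/\Inn(P)\cong\SL_2(p)$.

\emph{Uniqueness.} In any system as in (1) we may take $\tau=\tau_P$. Lemma~\ref{ess}(2) then gives $L_P=L$. (For type $E$, $L_P$ centralizes $Z$ because it is generated by conjugates of $U_P$.) By Lemma~\ref{ess}(3), $\Aut_\F(P)=L\Aut_\Gamma(P)$. So $\F$ is unique by Theorem~\ref{alp}.

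\emph{Existence.} An element of $\Gamma$ that conjugates $P$ into $S$ normalizes $PA=S$. So $\Aut_\Gamma(P)$ normalizes $L$ and has $U_P$ as a normal Sylow $p$-subgroup. It contains $U_P\langle\tau|_P\rangle=N_L(U_P)$. Thus $\Out_\Gamma(P)$ is the normalizer of a non-normal Sylow subgroup of order $p$ in $L\Aut_\Gamma(P)/\Inn(P)$, and is strongly $p$-embedded there.

The group $P$ is $p$-centric in $\Gamma$. A proper subgroup of $P$ either fails to contain $Z$, or is $L$-conjugate to a proper subgroup of $A$. So it is not centric in the system being generated. Nor is it essential in $\Gamma$, since it does not contain $A$. Apply Theorem~\ref{blo} to representatives of the $D$-orbits on $\Pi$. We obtain a saturated system with the required automizers of $A$ and $S$, in which the members of $\Pi$ are essential.

Let $Q$ be a small essential subgroup not $S$-conjugate to a member of $\Pi$. By Lemma~\ref{ess}(3), $Q$ lies in no such conjugate, and $Q\not\le A$. So all its automorphisms in $\F$ extend to $S$ and normalize $U_Q$, which is impossible.

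(2) Let $K$ be a complement to $\Inn(S)$ in $\Aut_\F(S)$. By Glauberman's lemma, applied to the action of $BK$ on the complements to $A$, the group $K$ fixes such a complement. After conjugating $\F$ by an element of $B$, we have $K\le N$. Put $G=\Aut_\F(A)$. Then $N_G(U)=UK$ and $\Aut_\F(S)=\Aut_\Gamma(S)$.

Let $\Pi$ consist of the essential subgroups $V_i$ and $E_i$. It is non-empty by Lemma~\ref{types}, and has at most one member in each position by Lemma~\ref{ess}(3). Condition (P1) is clear, and (P2) holds because $\mu(\tau_P)=\delta_X$. Condition (P3) holds because $\tau_P$ fixes the position of $P$ and $P\setminus A$ contains an element of order $p$.

(3) An isomorphism lies in $BN$. It therefore conjugates $G$ by an element of $N$, and acts on positions by a map $i\mapsto\lambda i+c$. If $\ker\nu\le A_0$, then $c=0$. If $t\ne r$ somewhere on $D$, then $0$ is the only position fixed by $\Aut_\F(S)$, and again $c=0$.

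Conversely, elements of $N$ carry systems of the form $\F(G,\Pi)$ to systems of that form. Power maps of $A$ centralize $G$ and realize every $\lambda$. Suppose that translations are allowed. Then a complement $K$ to $U$ in $N_G(U)$ centralizes the quotient of $B$ that acts on positions. By coprime action, $C_B(K)$ realizes every translation, and it preserves both $G$ and $\Aut_\Gamma(S)$.
\end{proof}

It remains to find the groups $G$. Put
\[G_0=O^{p'}(G),\qquad D_0=\mu(N_{G_0}(U)),\qquad D^+=\mu(N_N(G_0)).\]

\begin{Lem}\label{G0}
For fixed $G_0$, the map $G\mapsto D$ is a bijection from the $N_N(G_0)$-classes of groups $G$ to the groups $D$ with $D_0\le D\le D^+$.
\end{Lem}

\begin{proof}
We have $G=G_0K$, where $K\le N_N(G_0)$ is a $p'$-group with $\mu(K)=D$. As $\ker\mu$ is a $p$-group, such a $K$ exists for each $D\le D^+$ and is unique up to conjugacy, by the Schur--Zassenhaus theorem. The normalizer of $U$ in $G_0K$ has image $D_0D$.
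\end{proof}

\begin{Lem}\label{adm}
If $|Z|=p$, then $\F(G,\Pi)$ is admissible if and only if both of the following hold:
\begin{enumerate}
\item $\Pi$ has a member of type $V$, or $G_0$ does not normalize $Z$;
\item $t\ne1$ somewhere on $D$, or $[A,G_0]=A$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $V_i\in\Pi$, then $O_p(\F)=1$, because $V_i$ is irreducible under its automizer and is not normal in $S$. Otherwise $L_P$ centralizes $Z$ for every $P\in\Pi$. So $Z$ is normal in $\F$ if $G_0$ normalizes it. If $G_0$ does not, then $A$ is essential and $O_p(\F)\le A\cap E_i=Z_2$ for $E_i\in\Pi$. Invariance under $L_{E_i}$ gives $O_p(\F)\le Z$, and so $O_p(\F)=1$.

The weights on $S/S'$ are $r$ and $t$, and $r\ne1$ for $\delta_X$. So Lemma~\ref{foc} shows that (2) is equivalent to $\foc(\F)=S$.
\end{proof}

\section{The systems on groups of order $p^4$ and $p^5$}\label{s:count}

We write $A$ additively. If $G_0\ne U$, then $O_p(G_0)=1$, so $G_0$ is faithful on the sum of the composition factors of $A$. By Sylow's theorem, classifying $G_0$ up to conjugacy in $\Aut(A)$ classifies it up to conjugacy in $N$.

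\subsection{The case $|Z|=p$}
Here $|A|=p^m$, and we omit the coordinate $s$.

\begin{Lem}\label{A}
If a pattern exists, then as a $U$-module
\[A\cong\mathbb Z[x]\big/\big((x-1)^m,\ 1+x+\dots+x^{p-1}-\gamma(x-1)^{m-1}\big)\]
for some $\gamma\in\mathbb F_p$, and $\gamma=0$ unless $p=m=3$.
\end{Lem}

\begin{proof}
The module $A$ is uniserial of length $m$ and generated by $a$, and $\nu(a)\in Z=\langle a(x-1)^{m-1}\rangle$. So $A$ is a quotient of one of the displayed rings, and these have order at most $p^m$. If $\gamma\ne0$, then $\nu$ induces an $N$-equivariant isomorphism $A/A_0\to Z$. By (P2), $\rho^{m-1}=1$, so $p=m=3$.
\end{proof}

For $\gamma=0$ we have $A=\mathbb Z[\zeta]/(\zeta-1)^m$, where $\zeta$ is a primitive $p$th root of unity, and $\ker\nu=A$. This group is elementary abelian if $p\ge5$. If $p=3$, it is $C_9\times C_3$ or $C_9\times C_9$. For $p=m=3$, the values $\gamma=1$ and $\gamma=-1$ give $C_3^3$ and $C_9\times C_3$, with $\ker\nu=A_0$. These groups $S$ are thus pairwise non-isomorphic. In every case the power maps and the substitutions $x\mapsto x^r$ show that $\mu(N)=\Delta$. So $D_0=1$ and $D^+=\Delta$ when $G_0=U$.

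\begin{Lem}\label{list}
The groups $G_0\ne U$ for which $D^+$ contains an element with $r=\rho$ are as follows, up to conjugacy. For each of them $D^+=\Delta$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|l|}\hline
$p$&$m$&$G_0$&$D_0$\\\hline
$3$&$3$&$\Alt(4)$, only for $\gamma=1$&$1$\\
$5$&$3$&$\PSL_2(5)$&$\langle(-1,-1)\rangle$\\
$7$&$3$&$\PSL_2(7)$&$\{(r,r^{-1}):r^3=1\}$\\
$3$&$4$&$\SL_2(3)$&$\langle(1,-1)\rangle$\\
$7$&$4$&$\SL_2(7)$, $2.\Alt(7)$&$\{(r,\pm1):r^3=1\}$\\
$5$&$4$&$\Alt(5)_{1/3}$, with a trivial quotient&$\langle(-1,1)\rangle$\\
$5$&$4$&$\Alt(5)_{3/1}$, with a trivial submodule&$\langle(-1,-1)\rangle$\\
$5$&$4$&$2^{1+4}_-{:}5$&$\langle(1,-1)\rangle$\\
$5$&$4$&six further groups&has an element $(\pm1,\pm2)$\\\hline
\end{tabular}
\end{center}
The six further groups are $\SL_2(5)$ on $M_4$, $\SL_2(5)$ on the non-split extension of $M_2$ by $M_2$, $2.\Alt(6)$, and $O^{5'}$ of the preimages in $N_{\GL_4(5)}(R)$ of $\Alt(6)$ and of the two classes of $\Alt(5)$. Only $\Alt(5)_{3/1}$ normalizes $Z$, and only $\Alt(5)_{1/3}$ has $[A,G_0]\ne A$.
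\end{Lem}

\begin{proof}
Once $r=\rho$ occurs in $D^+$, the power maps give $D^+=\Delta$. If $\SL_2(p)$ acts with top factor $M_i$, its diagonal elements have $(r,t)=(\lambda^2,\lambda^{1-i})$. This gives $D_0$ for the groups $\SL_2(p)$ and $\PSL_2(p)$. The modules found for them below are stable under conjugation by $\GL_2(p)$, so $r=\rho$ occurs.

The module $A$ is indecomposable, and its composition factors are not all of dimension one. If one factor had dimension two and the others dimension one, then $G_0$ would be $\SL_2(p)$ and its central involution would decompose $A$. So for $m=3$ the module is irreducible, and Theorem~\ref{lin}(2) applies. We discard $13{:}3$, because its normalizer $26{:}3$ does not invert $U$.

Let $p=3$ and $m=4$. Then $G_0\le\SL_2(\mathbb Z/9)$, since $\det x=1$, and reduction modulo $3$ identifies $G_0$ with $\SL_2(3)$. The subgroup $Q_8$ is unique up to conjugacy by the Schur--Zassenhaus theorem. Its centralizer consists of scalars, so $G_0$ is its full normalizer in $\SL_2(\mathbb Z/9)$. Existence, and an element with $r=-1$, come from the embedding $\GL_2(3)\le\GL_2(\mathbb Z_3)$.

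Let $p\ge5$ and $m=4$, and suppose first that $A$ is reducible. If the factors have dimensions $1$ and $3$, then $G_0\cong\PSL_2(p)$. If they have dimensions $2$ and $2$, then $G_0$ is a subdirect product of two copies of $\SL_2(p)$ with $|G_0|_p=p$, so $G_0\cong\SL_2(p)$. By Lemma~\ref{mod}(1), $p=5$ and there are exactly three such modules. Each remains non-split on $U$, so $U$ has a single Jordan block by Lemma~\ref{mod}(2).

Suppose that $A$ is irreducible. No element of $\SL_2(p^2)$ or $\Omega_4^\pm(p)$ has a Jordan block of size $4$, so Theorem~\ref{lin}(3)(c) or (d) holds. Lemma~\ref{mod}(3) deals with $2.\Alt(6)$ and $2.\Alt(7)$. In $2.\Alt(7)$ the normalizer of $U$ is $2\times7{:}3$, as it is in $\SL_2(7)$, so the two groups have the same $D_0$.

Finally, let $p=5$ and let $G_0$ normalize $R$. Its image in $\Sym(6)$ is $C_5$, $\Alt(6)$, or a member of one of the two classes of $\Alt(5)$. Since $U$ is irreducible on $R/Z(R)$, either $G_0\cap R\le Z(R)$ or $R\le G_0Z(R)$. In the first case $G_0$ is $\SL_2(5)$ or $2.\Alt(6)$. In the second, $G_0=O^{5'}(RG_0)$ is determined by its image. This gives four groups, which are not conjugate because each determines $R$. Each contains $[R,U]U\cong2^{1+4}_-{:}5$, so $U$ has a single Jordan block by the Hall--Higman theorem. Each image is normalized by a Frobenius group of order $20$, so $r=\rho$ occurs.

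For the smallest of the four, $N_{G_0}(U)=\langle-1\rangle\times U$. Let $G_0$ be one of the other three. If $Z(R)\le G_0$, then $(1,2)\in D_0$. Otherwise $G_0$ normalizes $G_0\cap R=[R,U]$, and so preserves the alternating form which that group determines up to scalars. The form pairs $A/A_0$ with $Z$, so $t^2r^3=1$ on $D_0$. An element of $G_0$ inverting $U$ therefore has weights $(-1,\pm2)$.
\end{proof}

For $k$ dividing $p-1$, the subgroup of $\Delta$ containing $\langle\delta_X\rangle$ with index $k$ is $T_X^k$, where
\[T_V^k=\{(r,t):(tr^m)^k=1\},\qquad T_E^k=\{(r,t):(tr^{m-1})^k=1\}.\]
Note that $\delta_V$ and $\delta_E$ together generate $\Delta$.

\begin{Lem}\label{pat}
If $p=7$ or $\gamma\ne0$, the only patterns are $\{V_0\}$ and $\{E_0\}$, subject to {\rm(P2)}. Otherwise put $(X,Y)=(V,E)$ if $m=3$ and $(X,Y)=(E,V)$ if $m=4$. Up to equivalence, the patterns are then:
\begin{enumerate}
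\item for $D=T_Y^k\ne\Delta$: only $\{Y_0\}$;
\item for $D=T_X^1$: the $p$ patterns $\{X_0,\dots,X_j\}$ with $0\le j<p$;
\item for $p=5$ and $D=T_X^2$: the five patterns of type $X$ with position sets $\{0\}$, $\{\pm1\}$, $\{0,\pm1\}$, $\{\pm1,\pm2\}$ and $\mathbb F_5$;
\item for $D=\Delta$: the five patterns $\{X_0\}$, $\{Y_0\}$, $\Pi^*$, $\Pi^*\cup\{X_0\}$ and $\Pi^*\cup\{Y_0\}$, where $\Pi^*=\{X_i:i\ne0\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $t=r$ for $\delta_V$ exactly when $p-1$ divides $m+1$, and for $\delta_E$ exactly when $p-1$ divides $m$. So (P3) permits non-zero positions only as stated. The group $T_X^k$ multiplies positions by the $k$th roots of unity. For $p\le5$, the affine group is transitive on the subsets of $\mathbb F_p$ of each size.
\end{proof}

\subsection{The case $|Z|=p^2$}
Here $m=3$, $|A|=p^4$ and $[A,U,U]=Z_0\ne0$.

\begin{Prop}\label{Z2}
If $|Z|=p^2$ and $\F$ is admissible, then $S\cong(3\wr3)\times3$. There are exactly nine such systems.
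\end{Prop}

\begin{proof}
Let $\F=\F(G,\Pi)$ and $Y=C_A(G_0)\le Z$. If all members of $\Pi$ have type $E$, then $Y$ is normal in $\F$, so $Y=0$. Otherwise $Z=Z_0\times C$, with $C=C_Z(H)$ as in Proposition~\ref{param}. Then $Y=(Y\cap Z_0)\times(Y\cap C)$ by coprime action, and $Y\cap C$ is normal in $\F$. In both cases $Y\le Z_0$. In particular $G_0\ne U$.

If the composition factors of $A$ had dimensions $2,1,1$, the central involution of $G_0\cong\SL_2(p)$ would split $A$ into two summands of order $p^2$. This would give $[A,U,U]=0$. So the dimensions are $2,2$ or $3,1$ or $4$.

Suppose that $pA\ne0$. Then $A/pA$ and $pA$ share a composition factor, so $A\cong C_{p^2}\times C_{p^2}$, and $A/pA\cong pA$ is natural. As $|Z\cap pA|=p$, the group $Z$ is cyclic, which excludes type $V$. For $P$ of type $E$, the weights of $\tau_P$ on $A$ are $\rho^{-2},\rho^{-1},1,1$. This is also impossible, since $\rho^{-1}$ occurs once and each weight must occur an even number of times.

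So $A$ is elementary abelian, and $U$ has Jordan blocks of sizes $3$ and $1$. A decomposition of $A$ under $G_0$ would give a trivial summand other than $Z_0$. Hence $A$ is indecomposable, and $p=3$ by Lemma~\ref{mod}(2). Thus $S\cong(3\wr3)\times3$. Moreover $\ker\nu=A_0$, so $\Pi$ is $\{V_0\}$ or $\{E_0\}$. We have $\delta_V=(-1,-1,1)$ and $\delta_E=(-1,1,1)$. A composition factor of dimension three would be projective by Theorem~\ref{lin}(2), and would split off. Two cases remain.

\emph{Dimensions $2,2$.} Here $G_0=QU$ with $Q=O_2(G_0)$. The two factors are isomorphic $Q$-modules, as otherwise they would give a $U$-invariant splitting. So $Q\cong Q_8$ and $A=M\otimes M'$, with $Q$ acting on $M$. The normalizer of $Q$ is $\GL(M)\otimes\GL(M')$, and $x=x_1\otimes x_2$ with both $x_i$ of order $3$. This determines $G_0\cong\SL_2(3)$ up to conjugacy. Elements of $N_N(G_0)$ have weights $t,tr,tr,tr^2$ on $A$, with $r$ and $t$ arbitrary. So $D^+=\{s=tr\}$, while $D_0=\langle(1,-1,-1)\rangle$. The group $D^+$ has order $4$ and contains $\delta_V$ but not $\delta_E$. We obtain one system.

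\emph{Dimension $4$.} No element of $\SL_2(9)$ or $\Sp_4(3)$ has Jordan blocks $3,1$. So $G_0\le\Omega_4^\pm(3)$ by Theorem~\ref{lin}(3).

In $\Omega_4^-(3)\cong\Alt(6)$ we must have $G_0\cong\Alt(5)$, acting on its unique irreducible module of dimension four. This is $\mathbb F_3^5/\langle e_1+\dots+e_5\rangle$. With $x=(123)$, the sections $A/A_0$ and $Z/Z_0$ are spanned by $e_1$ and $e_4-e_5$. So $D_0=\langle(-1,1,-1)\rangle$, and $2\times\Sym(5)$ shows that $D^+=\Delta$.

In $\Omega_4^+(3)=\SL_2(3)\circ\SL_2(3)$ we again have $x=x_1\otimes x_2$ with both $x_i$ of order $3$, and $G_0=O_2(G_0)U$. By Clifford theory $O_2(G_0)$ is irreducible, so its order exceeds $8$. As $x$ has no fixed points on $2^{1+4}_+/\langle-1\rangle$, we get $O_2(G_0)=2^{1+4}_+$. Thus $G_0$ is unique up to conjugacy, and it is the monomial group $2^3{:}\Alt(4)$. With $x=(123)$, the two sections are spanned by $e_1$ and $e_4$. So $D_0=\langle(1,-1,-1)\rangle$, and $2\wr\Sym(4)$ shows that $D^+=\Delta$.

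For either irreducible group and either type $X$, the group $D$ is $\langle D_0,\delta_X\rangle$, of order $4$, or $\Delta$, of order $8$. This gives eight more systems.

In all nine cases $[A,G_0]=A$, so $\foc(\F)=S$. For $P\in\Pi$, the group $O_3(\F)\le A\cap P$ is $L_P$-invariant, so it lies in $Z$. Being a $G_0$-submodule centralized by $U$, it lies in $C_A(G_0)=0$. So all nine systems are admissible.
\end{proof}

\begin{proof}[Proof of the Main Result]
Propositions~\ref{noab} and~\ref{Z2} and Lemma~\ref{centre} leave the groups of Lemma~\ref{A}. By Proposition~\ref{param} and Lemma~\ref{G0}, the systems on these correspond to triples $(G_0,D,\Pi)$. Here $G_0$ is $U$ or comes from Lemma~\ref{list}, $D$ is a group $T_V^k$ or $T_E^k$ containing $D_0$, and $\Pi$ comes from Lemma~\ref{pat}. We keep the triples which pass Lemma~\ref{adm}.

\emph{Order $3^4$.} We have $D_0=1$, and $t\ne1$ for $\delta_V$. For $\gamma=1$, the pattern $\{V_0\}$ allows two groups $G_0$ and two groups $D$, while $\{E_0\}$ requires $G_0=\Alt(4)$. This gives $4+2$ systems. For $\gamma\ne1$ we have $G_0=U$, so type $V$ must occur. This gives $2$ systems for $\gamma=-1$ and $3+4$ for $\gamma=0$.

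\emph{Order $5^4$.} Both groups $G_0$ allow $T_V^1$ and $T_V^2$, giving $20$ systems. The group $\PSL_2(5)$ allows $T_E^2$ but not $T_E^1$, giving one more. The case $D=\Delta$ gives $4+5$.

\emph{Order $7^4$.} The group $U$ gives four systems, all with $\Pi=\{V_0\}$. For $\PSL_2(7)$, both $tr^3$ and $tr^2$ have order $3$ on $D_0$, giving $2+2$.

\emph{Order $3^5$.} For $G_0=U$, the groups $T_V^1$ and $T_E^1$ fail conditions (2) and (1) of Lemma~\ref{adm} respectively. Neither contains $(1,-1)$. So $D=\Delta$, giving $2+5$ systems.

\emph{Order $5^5$.} The group $T_V^1=\{t=1\}$ allows only $U$ and $\Alt(5)_{1/3}$, which fail condition (2). The group $T_E^1=\{t=r\}$ allows only $U$ and $\Alt(5)_{3/1}$, which fail condition (1). The groups $T_V^2$ and $T_E^2$ allow exactly $U$, the two groups $\Alt(5)$ and $2^{1+4}_-{:}5$. After condition (1) they give $4$ and $2\cdot5$ systems. The case $D=\Delta$ gives $2\cdot2+8\cdot5$.

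\emph{Order $7^5$.} The group $U$ gives four systems. For each of the other two groups, $tr^4$ has order $6$ on $D_0$ and $tr^3$ has order $2$, giving $1+2$.

These are the entries of Appendix~\ref{app}.
\end{proof}

\section{Concluding observations}\label{s:end}

The proof stops at order $p^5$ because Lemma~\ref{ess} fails at order $p^6$. The system of $\PSL_3(p^2)$ has essential subgroups of index $p^2$ in their normalizers, and that of $\mathrm{PSU}_4(p)$ has an extraspecial essential subgroup of order $p^5$. For the orders $3^6$, $3^7$ and $5^6$, we know of no complete proof other than the computation in \cite{PS}.

One ingredient of that computation does have a shorter proof for all $p$-groups. By \cite[Theorem 3.9]{PS}, conjugacy classes and automizers can be computed from generating data. Schreier's lemma gives this without the fusion graph.

\begin{Prop}
Let $\F$ be any fusion system on $S$ generated by groups $\mathcal A(Q)\le\Aut(Q)$, with $\Inn(S)\le\mathcal A(S)$, and fix generators of these groups. Starting from $P\le S$, repeatedly apply each generator $g$ of each $\mathcal A(Q)$ to every subgroup $T\le Q$ found so far. Let $\theta_T\colon P\to T$ be the composite that first produces $T$, with $\theta_P=1$. Then the subgroups found form $P^\F$, and the maps $\theta_Tg\theta_{Tg}^{-1}$ generate $\Aut_\F(P)$.
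\end{Prop}

\begin{proof}
As the groups $\mathcal A(Q)$ are finite, every isomorphism in $\F$ is a composite of restrictions of generators. This proves the first claim. If $g_1\cdots g_k$ passes through $P=T_0,T_1,\dots,T_k=P$, then it equals $\prod_i\theta_{T_{i-1}}g_i\theta_{T_i}^{-1}$.
\end{proof}

Finally, the list for order $5^6$ needs an amendment in the version of \cite{PS} that we consulted. Rows 2 and 4 of the table for $\texttt{SmallGroup}(5^6,632)$ give $\SL_2(5).2$ and $\GL_2(5)$ as automizers of the abelian maximal subgroup $A$. That group $S$ has maximal class, so $A$ is indecomposable under $\Aut_S(A)\le\SL_2(5)$. The central involution would then invert $A$, and all composition factors would have even dimension. This is impossible, as $|A|=5^5$. The error appears to be in the names of the groups only.

\appendix
\section{A table of the systems}\label{app}

Each line gives one system for each listed choice of $G_0$, $D$ and $\Pi$. The word ``all'' refers to the patterns in Lemma~\ref{pat}, and ``with $V$'' to those among them with a member of type $V$. In each system $\Out_\F(S)\cong D$, and $A$ is essential exactly when $G_0\ne U$. The automizers of the small essential subgroups are given in the proof of Proposition~\ref{param}. The group numbers and row numbers are those of \cite[Appendix A]{PS}, and are included only for comparison.

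\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|r|l|}\hline
$|S|$, group no.&$G_0$&$D$&$\Pi$&no.&rows\\\hline
$3^4$, 7 ($\gamma=1$)&$U$, $\Alt(4)$&$T_V^1$, $\Delta$&$\{V_0\}$&4&1, 2, 5, 6\\
&$\Alt(4)$&$T_E^1$, $\Delta$&$\{E_0\}$&2&3, 4\\\hline
$3^4$, 8 ($\gamma=-1$)&$U$&$T_V^1$, $\Delta$&$\{V_0\}$&2&1, 2\\\hline
$3^4$, 9 ($\gamma=0$)&$U$&$T_V^1$&all&3&1--3\\
&$U$&$\Delta$&with $V$&4&4--7\\\hline
$5^4$, 7&$U$, $\PSL_2(5)$&$T_V^1$, $T_V^2$&all&20&1--20\\
&$\PSL_2(5)$&$T_E^2$&$\{E_0\}$&1&21\\
&$U$&$\Delta$&with $V$&4&24, 27, 29, 30\\
&$\PSL_2(5)$&$\Delta$&all&5&22, 23, 25, 26, 28\\\hline
$7^4$, 7&$U$&$T_V^1$, $T_V^2$, $T_V^3$, $\Delta$&$\{V_0\}$&4&1, 2, 5, 8\\
&$\PSL_2(7)$&$T_V^3$, $\Delta$&$\{V_0\}$&2&4, 7\\
&$\PSL_2(7)$&$T_E^3$, $\Delta$&$\{E_0\}$&2&3, 6\\\hline
$3^5$, 26&$U$&$\Delta$&with $V$&2&3, 7\\
&$\SL_2(3)$&$\Delta$&all&5&1, 2, 4, 5, 6\\\hline
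$3^5$, 51 ($|Z|=9$)&$\Alt(5)$, $2^3{:}\Alt(4)$&$\langle D_0,\delta_V\rangle$, $\Delta$&$\{V_0\}$&4&4, 5, 8, 9\\
&$\Alt(5)$, $2^3{:}\Alt(4)$&$\langle D_0,\delta_E\rangle$, $\Delta$&$\{E_0\}$&4&1, 2, 6, 7\\
&$\SL_2(3)$&$\langle D_0,\delta_V\rangle$&$\{V_0\}$&1&3\\\hline
$5^5$, 30&$U$, both $\Alt(5)$, $2^{1+4}_-{:}5$&$T_V^2$&$\{V_0\}$&4&11--14\\
&$\Alt(5)_{1/3}$, $2^{1+4}_-{:}5$&$T_E^2$&all&10&1--10\\
&$U$, $\Alt(5)_{3/1}$&$\Delta$&with $V$&4&26, 32, 52, 58\\
&the other eight in Lemma~\ref{list}&$\Delta$&all&40&the rest\\\hline
$7^5$, 32&$U$&$T_V^1$, $T_V^2$, $T_V^3$, $\Delta$&$\{V_0\}$&4&1, 2, 5, 10\\
&$\SL_2(7)$, $2.\Alt(7)$&$\Delta$&$\{V_0\}$&2&6, 7\\
&$\SL_2(7)$, $2.\Alt(7)$&$T_E^2$, $\Delta$&$\{E_0\}$&4&3, 4, 8, 9\\\hline
$7^5$, 37&\multicolumn{3}{l|}{the system of Proposition~\ref{noab}}&1&1\\\hline
\end{tabular}
\end{center}

\end{document}
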